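\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pmf}{\mathfrak P}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large deviations for symmetrised systems]{A necessary and sufficient condition for large deviations in symmetrised systems of random paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ random paths whose terminal points are a permutation of their initial points. The initial measure is $\sigma$-finite, and each path carries a nonnegative measurable weight depending on its endpoints. We prove that the empirical path measure satisfies a large deviations principle in the $\tau$-topology if and only if the pressure at infinity of the weight equals $-\infty$. The rate function is a relative entropy. We assume no continuity, boundedness, positivity or irreducibility. For symmetric weights, as in the ideal Bose gas, the principle holds whenever the two-particle partition function is finite. For general weights it can fail even when all partition functions equal one. We also determine exactly when the local principle holds, and on the lattice we find the exact cost of a loss of mass to infinity.
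\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ random paths with time horizon $[0,\beta]$ in a state space $E$. Given a measure $m$ on $E$, bridge distributions $\P^\beta_{x,y}$ and a weight $g\colon E^2\to[0,\infty)$, the \emph{symmetrised measure} is
\begin{equation}\label{defP}
\P_N=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}\int_{E^N}m(\d x_1)\cdots m(\d x_N)\bigotimes_{i=1}^N g(x_i,x_{\sigma(i)})\,\P^\beta_{x_i,x_{\sigma(i)}},
\end{equation}
where $\mathfrak S_N$ is the symmetric group. Its total mass $Z_N$ is the \emph{partition function}. We ask for which $m$ and $g$ the \emph{empirical path measure}
\[
L_N=\frac1N\sum_{i=1}^N\delta_{\omega_i}
\]
of the paths $\omega_1,\dots,\omega_N$ satisfies a large deviations principle.

The question comes from quantum statistical mechanics. If $g$ is the kernel of $\e^{-\beta\mathcal H}$ for a one-particle Schr\"odinger operator $\mathcal H$, then \eqref{defP} is the Feynman--Kac representation of $N$ Bosons at inverse temperature $\beta$. Here $m$ is the counting measure or the Lebesgue measure, and $\log g$ is typically unbounded.

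Adams and Dorlas \cite[Th.~2.1, Prop.~2.5]{AD} obtained the principle in the weak topology for $E=\Z^d$, finite $m$ and bounded, strictly positive $g$. Adams and K\"onig \cite{AK} treated Brownian bridges with compactly supported $m$. Trashorras \cite{T} extended the case $g\equiv1$ to Polish spaces, for bridges that depend continuously on their endpoints. He also allows dependent initial points, which we do not consider. Adams and Garouniatis \cite{AG} treated Brownian bridges in continuous trap potentials, with bounded, continuous, strictly positive $g$ and with some infinite measures $m$. All these results give sufficient conditions in the weak topology.

We give a condition which is necessary and sufficient. It applies to any standard Borel space, any $\sigma$-finite $m$, and any measurable weights and bridges, and it yields the principle in the finer $\tau$-topology. On the lattice it says that long loops which use only boundedly many edges of a large box have a total weight that decays at an arbitrarily fast exponential rate. For symmetric $g$ it holds as soon as $Z_2<\infty$. We also describe what survives when the condition fails. The local principle holds precisely when $Z_N$ grows at most exponentially, and the mass which escapes to infinity then adds a linear term to the rate function.

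We now comment on related work and on the origin of our tools. We use Feynman's decomposition of \eqref{defP} into loops \cite{F}; see \cite{A} for its use in large deviations. The pressure at infinity, and its role as the price of escaping mass, come from the theory of countable Markov shifts \cite{ITV,V}. For periodic points of such shifts, Takahasi \cite{Ta} proved a large deviations principle under finite irreducibility and a Gibbs property. Iommi, Riquelme and Velozo \cite{IRV} proved upper bounds for mixing shifts which take the escape of mass into account; see also \cite{IJV}. These are the closest relatives of our Theorem~\ref{thm-loss}. They concern a single loop in an irreducible countable system. For Markov chains in the $\tau$-topology see Wu \cite{W} and de Acosta \cite{dA}. For weak principles without irreducibility see Daures \cite{D} and the references there. The rate function of a reducible chain need not be convex, whereas ours always is, because different loops may lie in different classes. Small sets and superharmonic functions are classical tools for nonnegative kernels \cite{Nu}, and so is the cutting and gluing of trajectories.

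Section~\ref{sec-results} contains the results. The criterion is in Subsection~\ref{sec-ldp}, the loss of mass is treated in Subsection~\ref{sec-loss}, and Subsection~\ref{sec-DV} identifies the rate function for trapped random walks. Subsection~\ref{sec-pre} collects the tools. The main theorems are proved in Section~\ref{sec-proofs}, and two lemmas on nonnegative kernels are proved in the appendix.

\section{The Results}\label{sec-results}

\subsection{Large deviations for weighted symmetrised measures}\label{sec-ldp}

Let $E$ and $\Omega$ be standard Borel spaces and let $\pi_0,\pi_\beta\colon\Omega\to E$ be measurable. We call the elements of $\Omega$ \emph{paths}, and $\partial\omega=(\pi_0\omega,\pi_\beta\omega)$ the \emph{edge} of $\omega$. Let $m$ be $\sigma$-finite and let $g\colon E^2\to[0,\infty)$ be measurable. Let $\P^\beta_{x,y}$ be a probability kernel from $E^2$ to $\Omega$ which is carried by $\{\partial=(x,y)\}$ whenever $g(x,y)>0$. In \cite{AD}, $E=\Z^d$ and $\Omega$ is the Skorokhod space.

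The \emph{loop measure} on $\Omega^k$ and its mass are
\[
W_k=\int_{E^k}m(\d x_1)\cdots m(\d x_k)\bigotimes_{i=1}^k g(x_i,x_{i+1})\P^\beta_{x_i,x_{i+1}}\quad(x_{k+1}=x_1),\qquad t_k=W_k(\Omega^k).
\]
Throughout we assume that
\begin{equation}\label{standing}
Z_N<\infty\ \text{ for all }N,\qquad t_k>0\ \text{ for some }k\ge2 .
\end{equation}
The first condition is needed to normalise $\P_N$. If the second fails, then $\P_N=W_1^{\otimes N}/N!$, which is the setting of Sanov's theorem. Put $\kappa=\gcd\{k\colon t_k>0\}$. Then $Z_N=0$ unless $\kappa$ divides $N$, and \emph{all limits in $N$ are taken along multiples of $\kappa$}. We call the system \emph{stable} if $\sup_NZ_N^{1/N}<\infty$.

Let $\Pmf(\Omega)$ be the set of probability measures on $\Omega$. Its $\tau$-topology and its $\sigma$-field are generated by the maps $\mu\mapsto\langle F,\mu\rangle=\int F\,\d\mu$ with $F$ bounded and measurable. As in \cite{AD}, rate functions are required to have compact level sets; see Subsection~\ref{sec-pre}. For $\mu\in\Pmf(\Omega)$ let $\mu_0,\mu_\beta$ be its images under $\pi_0,\pi_\beta$, and put
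\[
K_x=\int m(\d y)\,g(x,y)\P^\beta_{x,y},\qquad \mu_0K=\int\mu_0(\d x)\,K_x .
\]
Let $\mathcal S$ be the set of $\mu$ with $\mu_0=\mu_\beta$ and $\mu\ll\mu_0K$. Define $I=\infty$ outside $\mathcal S$, and
\begin{equation}\label{defI}
I(\mu)=\int\Big(\log\frac{\d\mu}{\d(\mu_0K)}+u\circ\pi_0-u\circ\pi_\beta\Big)\d\mu\qquad\text{for }\mu\in\mathcal S,
\end{equation}
where $u\colon E\to\R$ is any measurable function for which the integral exists in $[-\infty,\infty]$. For a stable system such a $u$ exists, and the value does not depend on it (Lemma~\ref{lem-gauge}). In particular, $I(\mu)$ is the relative entropy $H(\mu|\mu_0K)$ whenever $\mu\in\mathcal S$ and this entropy is defined.

For measurable $A\subset E^2$ put
\[
p(A)=\sup_{j\ge0}\ \limsup_{k\to\infty}\frac1k\log W_k(\text{at most $j$ of the $k$ edges lie outside }A).
\]
The \emph{pressure at infinity} is
\begin{equation}\label{defp}
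p_\infty=\sup\Big\{\lim_{n\to\infty}p(A_n)\colon A_n\downarrow\emptyset\Big\}.
\end{equation}
It depends on $m$ and $g$, but not on the bridges. If $E$ is countable, then any sequence $A_n\downarrow\emptyset$ eventually avoids each finite set, so that
\begin{equation}\label{pcount}
p_\infty=\inf\big\{p(E^2\setminus\Lambda^2)\colon\Lambda\subset E\text{ finite}\big\}.
\end{equation}

\begin{theorem}[{\bf Criterion for the LDP for $L_N$}]\label{thm-main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $p_\infty=-\infty$.
\item[(b)] Under $\P_N$, the measures $L_N$ satisfy a large deviations principle in the $\tau$-topology with speed $N$ and some rate function.
\item[(c)] The same holds under $\P_N/Z_N$.
\end{enumerate}
In this case the system is stable, and the rate functions in {\rm(b)} and {\rm(c)} are $I$ and $I-\inf I$. If $E$ is countable and discrete, $\Omega$ is Polish and $\pi_0,\pi_\beta$ are continuous, then the theorem also holds with the weak topology in place of the $\tau$-topology.
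\end{theorem}

The proof is in Subsection~\ref{sec-proofmain}. In the setting of \cite[Th.~2.1]{AD}, uniqueness of rate functions shows that $I$ equals the variational expression given there. The criterion is easy to check in the physically relevant cases.

\begin{cor}[{\bf Square integrable and symmetric weights}]\label{cor-HS}
Let $t_k>0$ for some $k\ge2$. Then \eqref{standing} and the principles of Theorem~\ref{thm-main} hold in each of the following cases:
\begin{enumerate}
\item[(i)] $Z_1<\infty$ and $g\in L^2(m\otimes m)$;
\item[(ii)] $g$ is symmetric and $Z_2<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
For $k\ge2$ and nonnegative kernels $f_i$, the Cauchy--Schwarz inequality bounds the cyclic integral $\int\prod_{i=1}^kf_i(x_i,x_{i+1})\,\d m^{\otimes k}$ by $\prod_i\|f_i\|_2$. In case (i), all $t_k$ and hence all $Z_N$ are therefore finite. Moreover, for $k>j+1$, the loops with at most $j$ edges outside $A$ have mass at most $\binom kj\|g\|_2^j\|g\one_A\|_2^{k-j}$. Thus $p(A_n)\le\log\|g\one_{A_n}\|_2\to-\infty$ whenever $A_n\downarrow\emptyset$. In case (ii) we have $2Z_2=Z_1^2+\|g\|_2^2$, so (i) applies.
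\end{proof}

Case (i) includes all bounded $g$ with finite $m$. In case (ii) the symmetry cannot be dropped. In fact, no condition on the partition functions alone can replace (a).

\begin{example}[{\bf Failure with $Z_N\equiv1$}]\label{ex-neck}
Identify $E=\Z^d$ with the countable set of periodic sequences in $\{0,1\}^\Z$, and let $m$ be the counting measure. Put $g(x,y)=\frac12$ if $y$ is the shift of $x$, and $g(x,y)=0$ otherwise. Then $t_k=2^k2^{-k}=1$. Hence $Z_N=1$ for all $N$, exactly as in \cite[Th.~2.1]{AD}. A finite set meets only finitely many orbits of the shift, so the loops avoiding it have mass $1-O(2^{-k})$. Thus $p_\infty=0$, and there is no large deviations principle.

The example can be made strictly positive. Take a strictly positive probability vector $w$ and put $g'(x,y)=g(x,y)+\frac14w(x)w(y)$. The row sums of $g'$ are at most $\frac34$, so its loop masses are at most $1+k$, and still $p_\infty=0$. The initial distribution $w$ and the weight $g'(x,y)/w(y)$ give the same symmetrised measure as $m$ and $g'$. Hence the boundedness of the weight in \cite[Prop.~2.5]{AD} cannot be replaced by stability.
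\end{example}

\subsection{Large deviations with loss of mass}\label{sec-loss}

We now drop condition (a). In the next theorem $U$ runs through the measurable $\tau$-neighbourhoods of $\mu$.

\begin{theorem}[{\bf Local principle and free energy}]\label{thm-local}
If the system is stable, then $I$ is convex, lower semicontinuous and bounded below, and for every $\mu\in\Pmf(\Omega)$,
\begin{equation}\label{local}
\inf_U\liminf_{N\to\infty}\frac1N\log\P_N(L_N\in U)=\inf_U\limsup_{N\to\infty}\frac1N\log\P_N(L_N\in U)=-I(\mu).
\end{equation}
Moreover,
\begin{equation}\label{free}
\limsup_{N\to\infty}\frac1N\log Z_N=\max\{-\inf I,\ p_\infty\}.
\end{equation}
If the system is not stable, then the middle term of \eqref{local} equals $+\infty$ for some $\mu$.
\end{theorem}

Now let $E$ be countable. Call a measurable set $D\subset\Omega$ \emph{local} if $D\subset\{\partial\in\Lambda^2\}$ for some finite $\Lambda$. Let $\mathfrak M$ be the set of sub-probability measures on $\Omega$, with the topology and the $\sigma$-field generated by the evaluations at local sets. With the convention $0\cdot\infty=0$, put
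\[
\overline I(a\mu)=aI(\mu)-(1-a)p_\infty,\qquad a\in[0,1],\ \mu\in\Pmf(\Omega).
\]

\begin{theorem}[{\bf The cost of escaping mass}]\label{thm-loss}
Let $E$ be countable and let the system be stable. Then, for every measurable $\mathcal A\subset\mathfrak M$, with interior and closure taken in $\mathfrak M$,
\[
-\inf_{\mathcal A^\circ}\overline I\le\limsup_{N\to\infty}\frac1N\log\P_N(L_N\in\mathcal A)\le-\inf_{\overline{\mathcal A}}\overline I .
\]
\end{theorem}

The proofs are in Subsections~\ref{sec-prooflocal} and~\ref{sec-proofloss}. Neither here nor in \eqref{free} can the upper limit be replaced by a lower limit.

\begin{example}[{\bf An oscillating free energy}]
Let $2\le k_1<k_2<\cdots$. Consider the directed graph consisting of one self-loop and of $2^{k_i}$ cycles of length $k_i$ for each $i$, all disjoint. Let $g$ be its adjacency matrix and $m$ the counting measure. By \eqref{genfun} below,
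\[
\sum_Nz^NZ_N=(1-z)^{-1}\prod_i(1-z^{k_i})^{-2^{k_i}},
\]
so $\limsup_N\frac1N\log Z_N=\log2$. For $N<k_{i+1}$ we have $1\le Z_N\le(N+1)^{c_i}$ with $c_i=\sum_{l\le i}2^{k_l}$. If the $k_i$ grow fast enough, then $\liminf_N\frac1N\log Z_N=0$.
\end{example}

\subsection{A special case for the rate function}\label{sec-DV}

In \cite[Th.~2.12]{AD} the rate function for the occupation measures of simple random walks is identified with the Donsker--Varadhan functional, at measures whose support is a given finite set. For Brownian bridges see \cite{AK,AG}. We obtain the identity on the whole lattice, at all measures, and for every trap with a finite partition function.

Let $E=\Z^d$ with the counting measure, and let $\Omega$ be the Skorokhod space. Let $v\colon\Z^d\to(-\infty,\infty]$ be bounded below and not identically $\infty$. Define $g$ and the bridges by
\[
g(x,y)\P^\beta_{x,y}(D)=\mathbb E_x\Big[\e^{-\int_0^\beta v(\xi_s)\d s};\ \xi\in D,\ \xi_\beta=y\Big],
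\]
where the walk $\xi$ has generator $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Then $g$ is the kernel of $\e^{-\beta\mathcal H}$, where $\mathcal H=-\Delta+v$ acts on $\ell^2(\{v<\infty\})$. Since $0\le-\Delta\le4d$, the min-max principle shows that $Z_1=\operatorname{Tr}\e^{-\beta\mathcal H}$ is finite if and only if $\sum_x\e^{-\beta v(x)}<\infty$.

\begin{theorem}[{\bf LDP for the mean occupation measure}]\label{thm-DV}
If $\sum_x\e^{-\beta v(x)}<\infty$, then under $\P_N$ the measures $\frac1{N\beta}\sum_{i=1}^N\int_0^\beta\delta_{\omega_i(s)}\,\d s$ satisfy a large deviations principle on $\Pmf(\Z^d)\subset\ell^1(\Z^d)$ with speed $N$ and rate function $\beta I_v$, where
\[
I_v(\rho)=\frac12\sum_{x,y\colon x\sim y}\big(\sqrt{\rho(x)}-\sqrt{\rho(y)}\big)^2+\langle v,\rho\rangle .
\]
\end{theorem}

\begin{proof}
As $\|g\|_2\le Z_1$, Corollary~\ref{cor-HS} applies. The occupation measure is an affine continuous function of $L_N$. By the contraction principle \cite[Th.~4.2.1]{DZ} it satisfies a principle with a convex rate function $J$. For bounded $f$, we use Varadhan's Lemma \cite[Th.~4.3.1]{DZ}, compare the radii of convergence in \eqref{genfun}, and apply the Rayleigh--Ritz formula. This gives
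\[
\sup_\rho\{\beta\langle f,\rho\rangle-J(\rho)\}=\lim_{k\to\infty}\frac1k\log\operatorname{Tr}\e^{-k\beta(\mathcal H-f)}=\beta\sup_\rho\{\langle f,\rho\rangle-I_v(\rho)\}.
\]
Extended by $\infty$ to $\ell^1$, both $J$ and $\beta I_v$ are convex and lower semicontinuous. They have the same Legendre--Fenchel transform and are therefore equal.
\end{proof}

\subsection{Preliminaries}\label{sec-pre}

A \emph{rate function} is a map $J\not\equiv\infty$ with values in $(-\infty,\infty]$ and compact level sets. The \emph{large deviations principle} under finite measures $Q_N$ means that, for every measurable set $\mathcal A$, all limit points of $\frac1N\log Q_N(L_N\in\mathcal A)$ lie between $-\inf_{\mathcal A^\circ}J$ and $-\inf_{\overline{\mathcal A}}J$. The rate function is unique \cite[Lemma~4.1.4]{DZ}.

\medskip\noindent{\bf Loops.}
Decomposing permutations into cycles shows that $L_N$ has the same distribution under $\P_N$ as under
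\begin{equation}\label{cycle}
\sum_{r\ge1}\frac1{r!}\sum_{k_1+\dots+k_r=N}\frac{W_{k_1}\otimes\dots\otimes W_{k_r}}{k_1\cdots k_r}.
\end{equation}
The numerical coefficients in \eqref{cycle} add up to one. Write $\Sigma F=\sum_iF(\omega_i)$ for a tuple of paths. For bounded $F$ and $z>0$ it follows that
\begin{equation}\label{genfun}
\sum_{N\ge0}z^N\P_N\big[\e^{\Sigma F}\big]=\exp\Big(\sum_{k\ge1}\frac{z^k}kW_k\big[\e^{\Sigma F}\big]\Big).
\end{equation}
Keeping only the permutations in which a given index lies in a cycle of length $k$, we also get
\begin{equation}\label{onecycle}
\P_{N+k}(L_{N+k}\in\cdot)\ge\frac1{N+k}(\P_N\otimes W_k)(L_{N+k}\in\cdot),\qquad N\ge0.
\end{equation}
In particular $t_k\le kZ_k<\infty$. Stability is equivalent to $\sup_kt_k^{1/k}<\infty$, and it implies $p_\infty<\infty$.

\medskip\noindent{\bf Classes.}
Fix sets $E_M\uparrow E$ of finite measure. Put $g_1=g$ and $g_{n+1}(x,y)=\int g_n(x,w)g(w,y)\,m(\d w)$. We abbreviate $g_n(x,G)=\int_Gg_n(x,y)\,m(\d y)$, and define $g_n(G,x)$ and $g_n(G,G')$ in the same way. The next two lemmas are proved in the appendix.

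\begin{lemma}[{\bf Communicating classes}]\label{lem-class}
There are finitely or countably many disjoint measurable sets $C_1,C_2,\ldots\subset E$, subsets $G_j\subset C_j$ with $0<m(G_j)<\infty$, and numbers $n_j\ge2$, $\delta_j>0$, such that the following holds with $\Gamma=\bigcup_jC_j^2$.
\begin{enumerate}
\item[(i)] $g_{n_j}\ge\delta_j$ on $G_j^2$. For each $x\in C_j$ there are $n,n'$ with $g_n(x,G_j)>0$ and $g_{n'}(G_j,x)>0$.
\item[(ii)] For $k\ge2$, $W_k$-almost every loop has all its edges in $\Gamma$.
\item[(iii)] Every $\mu\in\mathcal S$ satisfies $\mu_0\ll m$ and $\mu(\partial\in\Gamma)=1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\bf Change of weight}]\label{lem-gauge}
If the system is stable, then $I$ is well defined by \eqref{defI}. Moreover, one can replace $g$ by another weight, without changing any of $W_k$, $\P_N$, $p_\infty$ and $I$, such that
\begin{equation}\label{rows}
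\Theta:=\sup_xK_x(\Omega)<\infty .
\end{equation}
\end{lemma}

Under \eqref{rows} we have $I(\mu)=H(\mu|\mu_0K)$ whenever $\mu_0=\mu_\beta$. Hence $I\ge-\log\Theta$, and $I$ is convex because relative entropy is jointly convex.

By \eqref{standing} there is at least one class, and $t_{ln_1}\ge(\delta_1m(G_1))^l$ for all $l$. Every large multiple of $\kappa$ is a sum of lengths $k$ with $t_k>0$. It can therefore also be written as a multiple of $n_1$ plus a bounded sum of such lengths. So there are $r_0\in\N$ and $c_0\in(0,1]$ with the following property:
\begin{equation}\label{pad}
\text{every large $n\in\kappa\N$ equals $k_1+\dots+k_r$ with $r\le r_0$ and $t_{k_1}\cdots t_{k_r}\ge c_0^n$.}
\end{equation}
By \eqref{cycle}, $\liminf_N\frac1N\log Z_N\ge\log c_0$.

\medskip\noindent{\bf Cores and chains.}
For $M\in\N$ we define the \emph{cores}
\[
B_{j,M}=\Big\{x\in C_j\cap E_M\colon\max_{n\le M}g_n(x,G_j)\ge\tfrac1M,\ \max_{n\le M}g_n(G_j,x)\ge\tfrac1M\Big\},\qquad j\le M.
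\]
They increase to $C_j$. Since $g_{n+n_j+n'}(x,y)\ge\delta_j\,g_n(x,G_j)\,g_{n'}(G_j,y)$, there are $n_0\in\N$ and $\delta\in(0,1]$, depending on $M$, with
\begin{equation}\label{connect}
\sum_{i=1}^{n_0}g_i(x,y)\ge\delta\qquad\text{for }x,y\in B_{j,M},\ j\le M .
\end{equation}
Put
\[
S_M=\{g\le M\}\cap\bigcup_{j\le M}B_{j,M}^2,\qquad A_M=\Gamma\setminus S_M .
\]
Then $A_M\downarrow\emptyset$, so $\lim_Mp(A_M)\le p_\infty$. The measure on \emph{chains} of $n$ paths is
\[
V_n=\int_{E^{n+1}}m(\d x_0)\cdots m(\d x_n)\bigotimes_{i=1}^ng(x_{i-1},x_i)\P^\beta_{x_{i-1},x_i},\qquad V_0=m.
\]
For a core $B=B_{j,M}$ let $V_n^B$ be its restriction to $\{x_0,x_n\in B\}$. Let $V_n^{B,\ell}$ be the further restriction to chains with at most $\ell$ edges in $S_M$. For $n\ge1$ the marginal of $W_{n+i}$ on the first $n$ paths is $g_i(x_n,x_0)V_n$. By \eqref{connect}, the sum of these marginals over $i\le n_0$ dominates $\delta V_n^B$. Hence $V_n^B$-almost all edges lie in $\Gamma$, and the total masses satisfy
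\begin{equation}\label{close}
|V_n^B|\le\frac1\delta\sum_{i=1}^{n_0}t_{n+i}\quad(n\ge1),\qquad\limsup_{n\to\infty}\frac1n\log|V_n^{B,\ell}|\le p(A_M).
\end{equation}
For the second bound, note that the resulting loops have at most $\ell+n_0$ edges outside $A_M$.

\medskip\noindent{\bf Finitely additive measures.}
Let $\overline\Pmf\supset\Pmf(\Omega)$ be the set of finitely additive probability measures on the measurable subsets of $\Omega$. We give it the topology generated by $\nu\mapsto\langle F,\nu\rangle$ with $F$ bounded and measurable. It is compact by Tychonoff's theorem. We use the following theorem of Yosida and Hewitt \cite{YH}. Every $\nu\in\overline\Pmf$ can be written as
\begin{equation}\label{YH}
\nu=a\mu+(1-a)\nu',\qquad a\in[0,1],\ \mu\in\Pmf(\Omega),\ \nu'\in\overline\Pmf,
\end{equation}
in such a way that, if $a<1$, then for every finite countably additive measure $\rho$ and every $\eps>0$ there is a measurable set $D$ with $\rho(D)<\eps$ and $\nu'(D)>1-\eps$.

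\section{Proofs}\label{sec-proofs}

We first prove a lower and an upper bound which hold for every stable system. Together they give the sufficiency in Theorem~\ref{thm-main}, and they are used again for Theorems~\ref{thm-local} and~\ref{thm-loss}.

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proofmain}

\subsubsection{The lower bound}

\begin{prop}\label{prop-lower}
If the system is stable and $U$ is a measurable $\tau$-neighbourhood of $\mu\in\Pmf(\Omega)$, then $\liminf_N\frac1N\log\P_N(L_N\in U)\ge-I(\mu)$.
\end{prop}

\begin{proof}
We may assume \eqref{rows} and $I(\mu)<\infty$. Put $\varphi=\d\mu/\d(\mu_0K)$ and $f=\d\mu_0/\d m$. Then $\log\varphi\in L^1(\mu)$. There is a finite family $\mathcal D$ of measurable sets such that, for all small $\eps\in(0,\frac14)$, the set $U$ contains every probability measure within $6\eps$ of $\mu$ on $\mathcal D$. Fix such an $\eps$.

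\smallskip\noindent{\bf Step 1: One block.}
By Lemma~\ref{lem-class}(iii) we can choose $M$ such that the sets $B_j=B_{j,M}\cap\{f\le M\}$, $j\le M$, have total $\mu_0$-measure at least $1-\eps$. Take $n_0,\delta$ from \eqref{connect} and let $\ell\ge n_0/\eps$. We have $K_x[\varphi]=1$ for $\mu_0$-almost all $x$, and $\mu_\beta=\mu_0$. Therefore
\[
\mu^{(\ell)}=f(x_0)\prod_{i=1}^\ell\varphi(\omega_i)\,V_\ell
\]
is a probability measure under which every $\omega_i$ has law $\mu$. Almost every such chain stays in one class. So the union of the disjoint events $R_j=\{x_0,x_\ell\in B_j\}$ has probability at least $1-2\eps$.

Let $\lambda$ be $\mu^{(\ell)}$ conditioned on this union. Put $\alpha_j=\lambda(R_j)$, discard the $j$ with $\alpha_j=0$, and let $\lambda_j=\lambda(\cdot|R_j)$. On $R_j$ we have
\[
\frac{\d\lambda_j}{\d V_\ell}\le\e^\psi,\qquad\psi:=\log\frac{2M}{\alpha_j}+\sum_{i=1}^\ell\log\varphi(\omega_i).
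\]
The average $\overline\lambda$ of the $\ell$ one-path marginals of $\lambda$ satisfies $\overline\lambda\le\mu/(1-2\eps)\le2\mu$. Hence $|\overline\lambda(D)-\mu(D)|\le2\eps$ for all $D$. Since also $-\sum_j\alpha_j\log\alpha_j\le\log M$, we get
\begin{equation}\label{psi}
\langle\psi,\lambda\rangle\le\log(2M^2)+\ell\big(I(\mu)+\eta(\eps)\big).
\end{equation}
Here $\eta(\eps)=\sup\{\langle w|\log\varphi|,\mu\rangle\colon0\le w\le1,\ \langle w,\mu\rangle\le4\eps\}$, which tends to $0$ as $\eps\to0$.

\smallskip\noindent{\bf Step 2: Many blocks.}
Put $q=\lfloor(1-\eps)N/(\ell+n_0)\rfloor$, $q_j=\lfloor\alpha_jq\rfloor$ and $q'=\sum_jq_j$. Draw $q'$ independent blocks, $q_j$ of them with law $\lambda_j$. Let $\mathcal E$ be the event that
\begin{itemize}
\item the blocks of type $j$ lie in $R_j$,
\item the empirical measure of the $q'\ell$ paths is within $3\eps$ of $\mu$ on $\mathcal D$,
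\item the sum of $\psi$ over the blocks is at most $q(\langle\psi,\lambda\rangle+1)$.
\end{itemize}
By the law of large numbers, $\mathcal E$ has probability at least $\frac12$ for large $N$. Consequently
\[
V_\ell^{\otimes q'}(\mathcal E)\ge\tfrac12\exp\big(-q(\langle\psi,\lambda\rangle+1)\big).
\]

\smallskip\noindent{\bf Step 3: Gluing.}
For each $j$, join the blocks of type $j$ cyclically into one loop by inserting between $1$ and $n_0$ paths after each block. Integrating out $i$ inserted paths from $x$ to $y$ gives the factor $g_i(x,y)$. By \eqref{connect}, one of the $n_0^{q'}$ choices of the numbers of inserted paths yields loop lengths $k_j$ with
\[
\Big(\bigotimes_jW_{k_j}\Big)(\text{the blocks satisfy }\mathcal E)\ge(\delta/n_0)^q\,V_\ell^{\otimes q'}(\mathcal E)>0 .
\]
In particular each $k_j$ is a multiple of $\kappa$. For large $N$ we have $(1-3\eps)N\le q'\ell\le\sum_jk_j\le(1-\eps)N$. We put the remaining $N-\sum_jk_j$ paths into at most $r_0$ loops as in \eqref{pad}. All configurations obtained in this way satisfy $L_N\in U$.

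The number of loops is at most $M+r_0$, so the corresponding coefficient in \eqref{cycle} is $\e^{-o(N)}$. Using \eqref{psi}, we arrive at
\[
\liminf_{N\to\infty}\frac1N\log\P_N(L_N\in U)\ge-\frac{1-\eps}{\ell+n_0}\Big(\ell\big(I(\mu)+\eta(\eps)\big)+1+\log\frac{2M^2n_0}\delta\Big)+3\eps\log c_0 .
\]
Let $\ell\to\infty$ and then $\eps\to0$.
\end{proof}

\subsubsection{The upper bound}

Cutting a loop at an edge in $S_M$ costs a large constant. We make this cost negligible by keeping the cuts far apart. The next lemma does not assume stability.

\begin{lemma}[{\bf Cutting}]\label{lem-cut}
Let $M,\ell\in\N$, $z>0$ and $s\in\R$ satisfy $z\e^{s+p(A_M)}<1$. Let $F$ be bounded and measurable with $F\le s$ on $\{\partial\in A_M\}$. Suppose that
\begin{equation}\label{cutcond}
\gamma_B:=M\e^{\|F\|_\infty}\sum_{n\ge\ell}z^{n+1}V_n^{B,\ell}\big[\e^{\Sigma F}\big]<1\qquad\text{for all }B=B_{j,M},\ j\le M.
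\end{equation}
Then $\limsup_N\frac1N\log\P_N[\e^{\Sigma F}]\le-\log z$.
\end{lemma}

\begin{proof}
By \eqref{genfun} it suffices to show that $\sum_{k\ge2}k^{-1}z^kW_k[\e^{\Sigma F}]<\infty$. Almost every loop without an edge in $S_M$ has all its edges in $A_M$. These loops give a finite contribution because $z\e^{s+p(A_M)}<1$.

Almost every other loop lies in a single class $C_j$ with $j\le M$. All its edges in $S_M$ then lie in $B^2$, where $B=B_{j,M}$. By rotation invariance we may assume that the $k$-th edge is in $S_M$. This costs a factor $k$, which cancels $k^{-1}$. Put $i_0=0$. As long as $i_r<k$, let $i_{r+1}$ be the smallest index $i>i_r+\ell$ whose edge is in $S_M$, or $k$ if there is none.

Remove the paths with indices $i_1,i_2,\ldots$. The integral over each removed path, including its weight, is at most $M\e^{\|F\|_\infty}$. What remains are chains from $B$ to $B$, each with at most $\ell$ edges in $S_M$, and they have no integration variable in common. All but the last have length at least $\ell$, and the last may have length $0$. Summing over their lengths bounds the contribution of the class by
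\[
M\e^{\|F\|_\infty}\Big(\sum_{n\ge0}z^{n+1}V_n^{B,\ell}\big[\e^{\Sigma F}\big]\Big)\sum_{r\ge0}\gamma_B^r .
\]
This is finite by \eqref{cutcond}, \eqref{close} and $m(B)<\infty$.
\end{proof}

For $\nu\in\overline\Pmf$ put
\[
\chi(\nu)=\inf_U\limsup_{N\to\infty}\frac1N\log\P_N(L_N\in U),
\]
where $U$ runs through the open neighbourhoods of $\nu$ defined by finitely many bounded measurable functions. Since $\overline\Pmf$ is compact, a finite covering shows that
\begin{equation}\label{cover}
\limsup_{N\to\infty}\frac1N\log\P_N(L_N\in\mathcal A)\le\sup\{\chi(\nu)\colon\nu\text{ in the closure of $\mathcal A$ in }\overline\Pmf\}
\end{equation}
for every measurable $\mathcal A\subset\Pmf(\Omega)$.

\begin{prop}\label{prop-upper}
Let the system be stable and satisfy \eqref{rows}. Decompose $\nu\in\overline\Pmf$ as in \eqref{YH}. Then
\[
\chi(\nu)\le-aI(\mu)+(1-a)p_\infty .
\]
If $a<1$ and $\nu'(\partial\notin A_M)>0$ for some $M$, then $\chi(\nu)=-\infty$.
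\end{prop}

\begin{proof}
Fix real numbers $b<I(\mu)$ and $s<-p_\infty$.

\smallskip\noindent{\bf Step 1: A test function for $\mu$.}
We claim that there are a bounded measurable $F$ and a constant $C$ with
\begin{equation}\label{test}
\langle F,\mu\rangle>b,\qquad V_n^B\big[\e^{\Sigma F}\big]\le Cm(B)\quad\text{for all $n$ and all cores }B.
\end{equation}
Suppose first that $\mu_0=\mu_\beta$. For a finite measure $\rho$ we have the standard formula $H(\mu|\rho)=\sup_\Phi\{\langle\Phi,\mu\rangle+1-\langle\e^\Phi,\rho\rangle\}$, with $\Phi$ bounded and measurable. Take $\rho=\mu_0K$ and choose $\Phi$ for which the expression in braces exceeds $b$. Put
\[
F(\omega)=\Phi(\omega)+1-K_{\pi_0\omega}[\e^\Phi].
\]
This is bounded by \eqref{rows}, and $\langle F,\mu\rangle>b$. Since $y\e^{1-y}\le1$, we have $K_x[\e^F]\le1$ for all $x$. This gives \eqref{test} with $C=1$.

If $\mu_0\ne\mu_\beta$, choose $G$ with $\mu_0(G)>\mu_\beta(G)$ and put $F=-\log\Theta+c(\one_G\circ\pi_0-\one_G\circ\pi_\beta)$ with $c$ large. The second term telescopes along a chain, so \eqref{test} holds with $C=\e^c$.

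\smallskip\noindent{\bf Step 2: A test function for $\nu$.}
Let $F'$ equal $F\wedge s$ on $\{\partial\in A_M\}$ and $F$ elsewhere. For all large $M$ we have $s+p(A_M)<0$ and $\langle F',\mu\rangle>b$. Fix such an $M$, and then $s'\ge s$ and $z\in(0,1)$. For measurable $D\subset\Omega$ define
\[
F_D=\begin{cases}F'&\text{outside }D,\\ s&\text{on }D\cap\{\partial\in A_M\},\\ s'&\text{on }D\cap\{\partial\notin A_M\}.\end{cases}
\]
Then $|F_D|\le L:=\|F\|_\infty+|s|+|s'|$, and $F_D\le s$ on $\{\partial\in A_M\}$. Choose $\ell$ with
\[
M\e^LCm(E_M)\sum_{n\ge\ell}z^{n+1}<\tfrac12 .
\]
If no path of a chain lies in $D$, then $\Sigma F_D\le\Sigma F$. In any case $\Sigma F_D\le sn+2L\ell$ holds $V_n^{B,\ell}$-almost everywhere. Hence the numbers $\gamma_B$ of \eqref{cutcond}, formed with $F_D$, are at most $\frac12+\rho(D)$, where
\[
\rho(D)=M\e^{L+2L\ell}\sum_{j\le M}\sum_{n\ge\ell}\e^{sn}\sum_{i=1}^nV_n^{B_{j,M},\ell}(\omega_i\in D).
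\]
By \eqref{close} and $s+p(A_M)<0$, this is a \emph{finite} countably additive measure.

Let $\eps\in(0,\frac12)$. If $a<1$, choose $D$ with $(\rho+\mu)(D)<\eps$ and $\nu'(D)>1-\eps$. If $a=1$, take $D=\emptyset$. Lemma~\ref{lem-cut} applies to $F_D$. Chebyshev's inequality on the neighbourhoods $\{\langle F_D,\cdot\rangle>\langle F_D,\nu\rangle-\eta\}$, $\eta>0$, then gives
\[
\chi(\nu)\le-\log z-\langle F_D,\nu\rangle\le-\log z-ab-(1-a)\big(s+(s'-s)\nu'(\partial\notin A_M)\big)+2L\eps .
\]
Let $\eps\to0$ and then $z\to1$. For the first assertion take $s'=s$, and let $b\uparrow I(\mu)$ and $s\uparrow-p_\infty$. For the second, note that $\nu'(\partial\notin A_M)$ is nondecreasing in $M$, and let $s'\to\infty$.
\end{proof}

By Lemma~\ref{lem-gauge}, the first assertion of Proposition~\ref{prop-upper} holds for every stable system.

\subsubsection{Sufficiency of the criterion}

Assume (a) and choose $M$ with $p(A_M)<\infty$. By \eqref{close}, Lemma~\ref{lem-cut} applies with $F=0$, $s=0$, $\ell=1$ and small $z$. Hence the system is stable.

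Proposition~\ref{prop-lower} gives the lower bound. By Proposition~\ref{prop-upper}, $\chi\le-I$ on $\Pmf(\Omega)$ and $\chi=-\infty$ on $\overline\Pmf\setminus\Pmf(\Omega)$. So \eqref{cover} gives the upper bound. Together with \eqref{pad} it shows that $I\not\equiv\infty$.

Let $\nu$ lie in the closure of $\{I\le c\}$ in $\overline\Pmf$. Proposition~\ref{prop-lower} gives $\chi(\nu)\ge-c$, whence $\nu\in\Pmf(\Omega)$ and $I(\nu)\le c$. The level sets of $I$ are therefore closed in $\overline\Pmf$, and so they are compact. This proves (b) with rate function $I$. On a Polish space $\Omega$ the principle in the weak topology follows.

In either topology, (b) with a rate function $J$ implies $\frac1N\log Z_N\to-\inf J\in\R$. Hence it implies (c) with rate function $J-\inf J$.

\subsubsection{Necessity of the criterion}

Assume (c) with a rate function $J$, and let $A'_n\downarrow\emptyset$. The sets $\{\mu\colon\mu(\partial\in A'_n)\ge\frac12\}$ are $\tau$-closed. In the discrete setting of the theorem they are also weakly closed. They decrease to the empty set, so they eventually avoid each level set of $J$. Thus
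\begin{equation}\label{tight}
\lim_{n\to\infty}\limsup_{N\to\infty}\frac1N\log\frac{\P_N\big(L_N(\partial\in A'_n)\ge\frac12\big)}{Z_N}=-\infty .
\end{equation}

\smallskip\noindent{\bf Step 1: The system is stable.}
Suppose not. Then there is a sequence of $N$ along which $\theta=Z_N^{1/N}\ge1$ tends to infinity and $Z_k\le\theta^k$ for all $k\le N$. In particular $t_k\le k\theta^k$ for $k\le N$. Fix $M$. The constants $C,C'$ below depend on $M$ but not on $N$. We have
\[
|V_n^B|\le C^{n+1}\theta^{3n/2}\qquad\text{for }0\le n\le N/2,\ B=B_{j,M}.
\]
For $n\le2n_0$ this only says that the masses are finite. For $n>2n_0$ it follows from \eqref{close}, because $n+n_0\le3n/2\le N$. We claim next that
\begin{equation}\label{fewbad}
W_k(\text{exactly $b$ edges lie in }A_M)\le(C')^k\theta^{3b/2}\qquad\text{for }k\le N,\ b\le N/2 .
\end{equation}
This is clear if $k=1$ or $b=k$. Otherwise the remaining $k-b\ge1$ edges lie in $S_M$. Choose the class of the loop and the positions of these edges, in at most $M2^k$ ways, and bound each of their weights by $M$. There remain $k-b$ chains from $B$ to $B$ of total length $b$. Their mass is at most $C^k\theta^{3b/2}$, which proves \eqref{fewbad}.

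Insert \eqref{fewbad} into \eqref{cycle}. There are at most $k+1\le2^k$ values of $b$ for a loop of length $k$, so
\[
\P_N\big(L_N(\partial\in A_M)<\tfrac12\big)\le(2C')^N\theta^{3N/4}=o(Z_N)
\]
along our sequence. Since $M$ was arbitrary, this contradicts \eqref{tight} for the sets $A_M$.

\smallskip\noindent{\bf Step 2: Conclusion.}
By stability, \eqref{tight} remains true without the denominator. For $k\ge2j$, \eqref{onecycle} gives
\[
W_k(\text{at most $j$ edges lie outside }A'_n)\le k\,\P_k\big(L_k(\partial\in A'_n)\ge\tfrac12\big).
\]
Hence $p(A'_n)\to-\infty$. This is (a), and Theorem~\ref{thm-main} is proved.\qed

\subsection{Proof of Theorem~\ref{thm-local}}\label{sec-prooflocal}

Let the system be stable. Convexity and boundedness from below were noted after Lemma~\ref{lem-gauge}. Propositions~\ref{prop-lower} and~\ref{prop-upper} give \eqref{local}. Thus $I=-\chi$ on $\Pmf(\Omega)$, which is lower semicontinuous by the definition of $\chi$. The inequality ``$\le$'' in \eqref{free} follows from \eqref{cover} and Proposition~\ref{prop-upper}. The inequality ``$\ge$'' follows from Proposition~\ref{prop-lower} and $t_k\le kZ_k$.

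Now let the system be unstable. For large $M$ the weight $(g\wedge M)\one_{E_M^2}$ satisfies the hypotheses of Corollary~\ref{cor-HS}(i), and its symmetrised measure is dominated by $\P_N$. Let $\kappa'$ be its value of $\kappa$, and let $\mu$ be a point where its rate function is finite. Given a neighbourhood $U$ of $\mu$, choose a neighbourhood $U'$ of $\mu$ and $q\in\kappa'\N$ with $\frac q{q+1}U'+\frac1{q+1}\Pmf(\Omega)\subset U$. There is $c>0$ with $\P_{qn}(L_{qn}\in U')\ge c^{qn}$ for large $n$. Keeping only the permutations which preserve $\{1,\dots,qn\}$, we find
\[
\P_{(q+1)n}(L_{(q+1)n}\in U)\ge2^{-(q+1)n}c^{qn}Z_n .
\]
Since $\limsup_nZ_n^{1/n}=\infty$, the last assertion follows.\qed

\subsection{Proof of Theorem~\ref{thm-loss}}\label{sec-proofloss}

We may assume \eqref{rows}. For the upper bound, let $\nu=a\mu+(1-a)\nu'$ lie in the closure of $\mathcal A\cap\Pmf(\Omega)$ in $\overline\Pmf$, and suppose that $\chi(\nu)>-\infty$. Every local set is contained in $\{\partial\notin A_M\}$ for large $M$. By the second assertion of Proposition~\ref{prop-upper}, $\nu$ and $a\mu$ therefore agree on local sets, and so $a\mu\in\overline{\mathcal A}$. By the first assertion, $\chi(\nu)\le-\overline I(a\mu)$. Now apply \eqref{cover}.

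For the lower bound, let $a\mu\in\mathcal A^\circ$ with $\overline I(a\mu)<\infty$. The case $a=1$ is covered by Proposition~\ref{prop-lower}. So let $a<1$, in which case $p_\infty$ is finite. The set $\mathcal A$ contains a neighbourhood of $a\mu$ defined by finitely many subsets of $\{\partial\in\Lambda^2\}$, for some finite $\Lambda$. Let $\eps>0$. By \eqref{pcount} there are $j$ and infinitely many $k\in\kappa\N$ with
\[
W_k(\text{at most $j$ edges lie in }\Lambda^2)\ge\e^{k(p_\infty-\eps)} .
\]
Choose multiples $N=N(k)$ of $\kappa$ with $N/(N+k)\to a$, and take $N=0$ if $a=0$. Combine such a loop with $N$ paths whose empirical measure lies in a small $\tau$-neighbourhood of $\mu$. For large $k$ the result satisfies $L_{N+k}\in\mathcal A$. By \eqref{onecycle} and Proposition~\ref{prop-lower}, the upper limit in the theorem is at least $-aI(\mu)+(1-a)(p_\infty-\eps)$.\qed

\section{Appendix}

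\subsection{Communicating classes}

\begin{proof}[Proof of Lemma~\ref{lem-class}]
{\bf Step 1: Rectangles.} We claim that for $n\ge2$ the set $\{g_n>0\}$ is a countable union of measurable rectangles $A\times A'$, with sides of finite measure, on each of which $g_n$ is bounded away from zero.

The iterates $g^M_n$ of $g^M=(g\wedge M)\one_{E_M^2}$ increase pointwise to $g_n$. In the separable Hilbert space $L^2(m)$ we have $g_n^M(x,y)=(u_x,v_y)$, where $u_x=g^M(x,\cdot)$ and $v_y=g^M_{n-1}(\cdot,y)$. The open set $\{(u,v)\colon(u,v)>0\}$ is a countable union of products of two open balls on which the scalar product has a positive infimum. The preimages of these balls under $x\mapsto u_x$ and $y\mapsto v_y$ are measurable by Fubini's theorem and lie in $E_M$. Taking the union over $M$ proves the claim.

\smallskip\noindent{\bf Step 2: The classes.} Let $\mathcal G$ be the countable family of those sets $A\cap A'$ from Step~1, for all $n\ge2$, which have positive measure. Up to a null set it covers
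\[
E^*=\{x\colon g_n(x,x)>0\text{ for some }n\ge2\}.
\]
For each $G\in\mathcal G$ there are $n_G\ge2$ and $\delta_G>0$ with $g_{n_G}\ge\delta_G$ on $G^2$. Let $C(G)\supset G$ be the set of $x$ such that $g_n(x,G)>0$ and $g_{n'}(G,x)>0$ for some $n,n'$.

If $m(C(G)\cap C(G'))>0$, then $g_l(G,G')>0$ and $g_{l'}(G',G)>0$ for some $l,l'$. The inequality
\[
g_{n+n_G+l}(x,G')\ge\delta_G\,g_n(x,G)\,g_l(G,G')
\]
and its analogue for the opposite direction show that $C(G)\subset C(G')$. By symmetry the two sets are equal. Choose one $G$ for each distinct set $C(G)$, and remove the null set of overlaps. This defines $C_j$ and $G_j$, and (i) holds.

\smallskip\noindent{\bf Step 3: Proof of (ii).} Under $W_k$ the point $x_1$ has density $g_k(x,x)$ with respect to $m$, so almost everywhere it lies in some $G\in\mathcal G$. On $\{x_1\in G\}$ the point $x_2$ has density $\int_Gg(w,x)g_{k-1}(x,w)\,m(\d w)$, which vanishes outside $C(G)$. Hence the first edge lies in $\Gamma$ almost everywhere. By rotation invariance, so do the others.

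\smallskip\noindent{\bf Step 4: Proof of (iii).} From $\mu\ll\mu_0K$ we get $\mu_0=\mu_\beta\ll m$. Let $(X_i)_{i\ge0}$ be the stationary Markov chain for which $(X_0,X_1)$ has law $\mu\circ\partial^{-1}$. The law of $(X_0,\dots,X_n)$ is absolutely continuous with respect to $\prod_ig(x_{i-1},x_i)\,m^{\otimes(n+1)}$.

In particular $g_2(X_0,X_2)>0$ almost surely, so $(X_0,X_2)$ lies in one of the rectangles $A\times A'$ for $g_2$. By Poincar\'e's recurrence theorem, almost surely on this event $X_n\in A$ for some $n\ge4$. On $\{X_2\in A',X_n\in A\}$ absolute continuity gives $g_1(A',X_3)>0$ and $g_{n-3}(X_3,A)>0$ almost surely, and therefore $g_n(X_3,X_3)>0$. Thus $X_3\in E^*$ almost surely.

By stationarity, $X_0$ almost surely lies in some $G\in\mathcal G$. On $\{X_0\in G\}$ the chain almost surely returns to $G$ at some time $n\ge2$. Absolute continuity then gives $X_1\in C(G)$. Hence $(X_0,X_1)\in\Gamma$ almost surely.
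\end{proof}

\subsection{The change of weight}

\begin{proof}[Proof of Lemma~\ref{lem-gauge}]
Let $T$ be the integral operator with kernel $g$, acting on nonnegative functions. Choose $\theta>0$ with $\sum_k\theta^{-k}t_k<\infty$, and put
\[
h_j=\sum_{n\ge0}\theta^{-n}T^n\one_{G_j}.
\]
Then $Th_j\le\theta h_j$, and $h_j>0$ on $C_j$. Since $\delta_jg_n(G_j,G_j)\le t_{n+n_j}$, we have $\int_{G_j}h_j\,\d m<\infty$. Therefore
\[
\int g_n(G_j,x)h_j(x)\,m(\d x)\le\theta^n\int_{G_j}h_j\,\d m<\infty\qquad\text{for all }n,
\]
and so $h_j<\infty$ almost everywhere on $C_j$. Remove the exceptional null set from $C_j$ and $G_j$, which does not affect Lemma~\ref{lem-class}. Let $h=h_j$ on $C_j$ and $h=1$ outside the classes, and define
\[
\widetilde g(x,y)=g(x,y)\,\frac{h(y)}{h(x)}\,\one\{(x,y)\in\Gamma\text{ or }x=y\}.
\]
For $x\in C_j$ we have $\int\widetilde g(x,y)\,m(\d y)\le\theta$. For all other $x$ this integral equals $g(x,x)m(\{x\})$, which is zero by Lemma~\ref{lem-class}(ii) with $k=2$. Thus the kernel $\widetilde K$ built from $\widetilde g$ satisfies \eqref{rows}.

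The factors $h$ cancel around each cycle of a permutation. By Lemma~\ref{lem-class}(ii), the measures $W_k$ and $\P_N$ are therefore unchanged, and so is $p_\infty$. By Lemma~\ref{lem-class}(iii) the set $\mathcal S$ is unchanged. For $\mu\in\mathcal S$ and $u=\log h$, the integrand in \eqref{defI} equals $\log(\d\mu/\d(\mu_0\widetilde K))$ almost surely. Its integral exists because $\mu_0\widetilde K$ is a finite measure.

It remains to show that \eqref{defI} does not depend on $u$. Suppose that two admissible integrands satisfy $\int f_1\,\d\mu<\int f_2\,\d\mu$. Their difference $f=f_2-f_1$ has the form $w\circ\pi_0-w\circ\pi_\beta$. Its negative part is integrable, and $\int f\,\d\mu>0$. Truncate $w$ at $\pm n$ and call the resulting difference $f^{(n)}$. Then $\int f^{(n)}\,\d\mu=0$, because $\mu_0=\mu_\beta$. The positive and negative parts of $f^{(n)}$ increase to those of $f$. Monotone convergence gives $\int f^+\,\d\mu=\int f^-\,\d\mu$, a contradiction.
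\end{proof}

\end{document}
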